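\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Local arcsine laws for fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the time that a fractional Brownian motion with Hurst index $H$
spends above zero during $[0,1]$. We prove, for every $H\in(0,1)$, that $A$
has a density of the form $w(x)(x(1-x))^{-H}$, where $w$ is continuous and
strictly positive on the closed interval $[0,1]$. We obtain corresponding
statements for the last zero and for the location of the maximum. This
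establishes the form of the three generalized arcsine laws predicted by Sadhu,
Delorme and Wiese.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\{B(t),\,t\in\mathbb{R}\}$ be a fractional Brownian motion with index
$H\in(0,1)$, that is, a continuous centered Gaussian process with $B(0)=0$ and
$\EE(B(t)-B(s))^2=|t-s|^{2H}$. Let
\begin{equation*}
A:=\int_0^1\I\{B(t)>0\}\,dt,\qquad G:=\max\{t\le1:B(t)=0\},
\end{equation*}
and let $S$ be the point at which $B$ attains its maximum on $[0,1]$. Our goal
is to describe the densities of these three random variables, including their
behavior at the ends of the interval.

For $H=1/2$ all three have the density $\pi^{-1}(x(1-x))^{-1/2}$, by the
arcsine laws of L\'evy \cite{Levy}. For $H\neq1/2$ the process is neither
Markov nor a semimartingale, and no explicit formulas are known. Sadhu, Delorme
and Wiese \cite{SDW} (see also \cite{SW}) predicted that the densities of $A$,
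$G$ and $S$ are
\begin{equation}\label{pred}
\frac{e^{\mathcal{F}_A(x)}}{(x(1-x))^{H}},\qquad
\frac{e^{\mathcal{F}_G(x)}}{x^{H}(1-x)^{1-H}},\qquad
\frac{e^{\mathcal{F}_S(x)}}{(x(1-x))^{H}},
\end{equation}
where the functions $\mathcal{F}$ stay finite on the whole of $[0,1]$. Their
evidence consists of scaling arguments, a formal expansion to the second order
in $H-1/2$, and simulations.

Our main result proves this prediction for the occupation time.

\begin{theorem}\label{TA}
For every $H\in(0,1)$ the random variable $A$ has a density
\begin{equation*}
p_A(x)=\frac{w_A(x)}{(x(1-x))^{H}},\qquad 0<x<1,
\end{equation*}
where $w_A$ is continuous and strictly positive on $[0,1]$ and
$w_A(x)=w_A(1-x)$. Moreover, there exists $\eta>0$ such that
$w_A(x)=w_A(0)+O(x^{\eta})$ as $x\downarrow0$.
\end{theorem}

The idea that the density of an occupation time behaves like $x^{\theta-1}$,
where $\theta$ is the persistence exponent, goes back to the work of Dornic and
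Godr\`eche \cite{DG} and of Newman and Toroczkai \cite{NT} in the physics
literature. For one-dimensional diffusions the continuity of the density and
its behavior at the endpoints were studied by Watanabe, Yano and Yano
\cite{WYY}. For fractional Brownian motion with $H\ne1/2$ we know of no earlier
proof even of the local boundedness of $p_A$.

The next theorem covers the two other laws.

\begin{theorem}\label{TGS}
For every $H\in(0,1)$ the random variables $G$ and $S$ have densities
\begin{equation*}
p_G(x)=\frac{w_G(x)}{x^{H}(1-x)^{1-H}},\qquad
p_S(x)=\frac{w_S(x)}{(x(1-x))^{H}},\qquad 0<x<1,
\end{equation*}
where $w_G$ and $w_S$ are continuous and strictly positive on $[0,1]$. For some
$\eta>0$ both functions satisfy $|w(x)-w(0)|+|w(1-x)-w(1)|=O(x^\eta)$ as
$x\downarrow0$. In addition,
\begin{equation*}
w_G(1)=H\sqrt{2/\pi}\;\EE\max_{[0,1]}B .
\end{equation*}
\end{theorem}

The existence and continuity of $p_S$ inside $(0,1)$ are due to Molchan and
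Khokhlov \cite{MK}, who also related its singularity to the persistence
exponent.

We derive these local statements from an integral one. Throughout the paper
$\theta:=1-H$.

\begin{theorem}\label{TInt}
Let $Z$ be any of $A$, $G$, $S$. There exist $c_Z\in(0,\infty)$ and $\eta>0$
such that
\begin{equation*}
\PP(Z\le x)=c_Z\,x^{\theta}\bigl(1+O(x^{\eta})\bigr)\quad\text{as }x\downarrow0 .
\end{equation*}
\end{theorem}

The closest earlier results concern the persistence probability. Molchan
\cite{Mol} proved that
\begin{equation}\label{Molchan}
\PP\Bigl(\max_{[0,t]}B\le1\Bigr)=t^{-\theta+o(1)}\quad\text{as }t\to\infty .
\end{equation}
The error term was reduced in \cite{Aur} and \cite{AGP}. Sharp asymptotics were
recently obtained by M\"onch \cite{Mon} in the rough case and, in the form
$C_Ht^{-\theta}(1+o(1))$, in the preprint \cite{Sharp}. The cases $Z=G$ and
$Z=S$ of Theorem~\ref{TInt} are statements of the same kind. Since we need the
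case $Z=A$ and a power rate, we give a direct proof which uses only
(\ref{Molchan}).

The main difficulty is the passage from Theorem~\ref{TInt} to Theorem~\ref{TA}.
The densities of $G$ and $S$ have monotonicity properties that allow one to
differentiate an asymptotic relation, and we have no such property for $p_A$.
Instead we identify $x(1-x)p_A(x)$ with the rate at which the running fraction
of time spent above zero crosses the level $x$ downwards. This fraction changes
direction infinitely often near each zero of $B$, so the crossings could
accumulate there. We exclude this by showing that a short interval on which $B$
has constant sign can be stretched at a small cost in probability.

\section{Auxiliary results}

\subsection{Notation}

The letters $C$, $c$, $\eta$ stand for positive constants which may change from
line to line. They may depend on $H$ and on the auxiliary parameters $\eps$,
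$h$, $n$. Lebesgue measure is denoted by $\mes$. The intensity of a stationary
random set of points is the mean number of its points in $[0,1)$. For the
Cameron--Martin formula and the inequalities of Slepian and Fernique we refer
to \cite{Lif}.

We work with the stationary process $X(u):=e^{-Hu}B(e^u)$. Its covariance
function is
\begin{equation*}
R(u)=\tfrac12e^{-H|u|}+\tfrac12e^{H|u|}\bigl(1-(1-e^{-|u|})^{2H}\bigr)>0 .
\end{equation*}
With $\gamma_0:=\min(H,1-H)$ we have
\begin{equation}\label{Rder}
|R^{(j)}(u)|\le C\max(1,u^{-j})e^{-\gamma_0u},\qquad u>0,\ 0\le j\le5 .
\end{equation}
Euler's beta integral and the reflection formula give
\begin{equation*}
f(\lambda):=\int e^{-i\lambda u}R(u)\,du
=\frac{\Gamma(2H+1)\sin(\pi H)}{H^2+\lambda^2}\,
\frac{\Gamma(1-H+i\lambda)\Gamma(1-H-i\lambda)}
{\Gamma(\frac12+i\lambda)\Gamma(\frac12-i\lambda)} .
\end{equation*}
This function is holomorphic and has no zeros in the strip
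$|\operatorname{Im}\lambda|<\gamma_0$. By Stirling's formula $f'/f$ is bounded
in every narrower strip. We may therefore fix $\gamma\in(0,\gamma_0)$ such that
\begin{equation}\label{sector}
|f(\lambda+i\gamma)-f(\lambda)|\le\tfrac12f(\lambda),\qquad\lambda\in\mathbb{R}.
\end{equation}
Stirling's formula also gives $f(\lambda)\ge c(1+\lambda^2)^{-2}$. Hence the
norm in the Cameron--Martin space $\HH$ of $X$ satisfies
\begin{equation}\label{Sob}
\|k\|^2=\frac1{2\pi}\int\frac{|\hat k(\lambda)|^2}{f(\lambda)}\,d\lambda
\le C\int\bigl(k(u)^2+k''(u)^2\bigr)du .
\end{equation}
Note that $\|R\|=1$. By the Cameron--Martin formula and H\"older's inequality,
for every $\eps\in(0,1)$ and every measurable set of paths $E$,
\begin{equation}\label{CM}
\PP(X\in E)\le C\,\PP(X+k\in E)^{1-\eps}\quad\text{if }\|k\|\le1 .
\end{equation}

A path $\omega$ is called \emph{$(\Lambda,h)$-regular} on an interval if
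$|\omega(u)-\omega(v)|\le\Lambda|u-v|^h$ for all $u,v$ in it with $|u-v|\le1$.
By Fernique's theorem, for $0<h<H$ and any interval $J$ of length $L\ge1$,
\begin{equation}\label{Fern}
\PP(X\text{ is not $(\Lambda,h)$-regular on }J)\le CLe^{-c\Lambda^2}.
\end{equation}

Set
\begin{equation*}
N[a,b]:=\{\omega:\omega\le0\text{ on }[a,b]\},\qquad q(T):=\PP(X\in N[0,T]).
\end{equation*}
Slepian's inequality gives $q(T+T')\ge q(T)q(T')$. Since $q(T)\to1/2$ as
$T\downarrow0$, there is a constant $C_0$ such that $q(T)\ge e^{-C_0T}$ for
$T\ge1$. Finally, let
\begin{equation*}
Y_\omega(v):=\int_{-\infty}^ve^{u-v}\,\I\{\omega(u)>0\}\,du,\qquad Y:=Y_X .
\end{equation*}
The process $Y$ is stationary and $Y(0)=A$. The zero set of $X$ has measure
zero a.s., so $Y_{-X}=1-Y$. In particular, $A$ and $1-A$ have the same law.

\subsection{Some results on Gaussian measures}

We first show that conditioning on staying negative preserves the exponential
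decay of correlations. The proof combines the covariance representation of
Helffer and Sj\"ostrand \cite{HS} with exponential weights in the manner of
Combes and Thomas \cite{CT}.

\begin{lemma}\label{LCov}
Let $\Phi$ and $\Psi$ be bounded functionals of the restrictions of a path to
$[a',a]$ and to $[b,b']$, where $a<b$. Suppose that they are Lipschitz in the
uniform norm, with constants $L_\Phi$ and $L_\Psi$. Then
\begin{equation*}
\bigl|\Cov\bigl(\Phi(X),\Psi(X)\,\big|\,X\in N[a,b]\bigr)\bigr|
\le5L_\Phi L_\Psi e^{-\gamma(b-a)} .
\end{equation*}
\end{lemma}

\begin{proof}
Take a grid $u_1<\dots<u_n$ containing $a',a,b,b'$. By linear interpolation we
regard $\Phi$ and $\Psi$ as functions on $\mathbb{R}^n$, and by mollification
we may assume them smooth. Put $\Sigma:=(R(u_i-u_j))$ and let $\mu$ be the
probability measure with density proportional to $e^{-\Omega}$, where
\begin{equation*}
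\Omega(y):=\tfrac12\langle y,\Sigma^{-1}y\rangle+M\sum_{u_i\in[a,b]}\phi(y_i).
\end{equation*}
Here $\phi$ is smooth and convex, has bounded derivatives, vanishes on
$(-\infty,0]$ and is positive on $(0,\infty)$. It suffices to prove the bound
under $\mu$, since we can then let $M\to\infty$ and refine the grid.

Write $|z|_\pm^2:=\langle z,\Sigma^{\pm1}z\rangle$ and
$\Theta:=\operatorname{diag}(e^{\gamma u_i})$. The Fourier transform of
$e^{\gamma u}R(u)$ is $f(\lambda+i\gamma)$, so (\ref{sector}) implies
\begin{equation*}
|\langle y',(\Theta\Sigma\Theta^{-1}-\Sigma)y\rangle|\le\tfrac12|y|_+|y'|_+ .
\end{equation*}
For $z=\Theta\Sigma\Theta^{-1}y$ this yields $|z|_-\le\frac32|y|_+$ and
$\langle z,y\rangle\ge\frac12|y|_+^2$. Consequently,
\begin{equation}\label{accr}
\langle z,\Theta\Sigma^{-1}\Theta^{-1}z\rangle\ge\tfrac29|z|_-^2,
\qquad z\in\mathbb{R}^n .
\end{equation}
Since $|z|_+\le\sum|z_i|$, we also have
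\begin{equation}\label{grad}
|\Theta\nabla\Phi|_+\le e^{\gamma a}L_\Phi,\qquad
|\Theta^{-1}\nabla\Psi|_+\le e^{-\gamma b}L_\Psi .
\end{equation}

Let $\xi_t$ be the stationary diffusion with generator
$\Delta-\nabla\Omega\cdot\nabla$ and let $P_t$ be its semigroup. Define $y_t$ by
\begin{equation*}
\dot y_t=-\Omega''(\xi_t)y_t+\nabla\Phi(\xi_t),\qquad y_0=0 .
\end{equation*}
Thus $y_t=\int_0^t(\partial\xi_t/\partial\xi_s)\nabla\Phi(\xi_s)\,ds$, and by
stationarity
\begin{equation}\label{HSrep}
\EE\langle y_t,\nabla\Psi(\xi_t)\rangle
=\int_0^t\!\!\int\langle\nabla\Phi,\nabla P_s\Psi\rangle\,d\mu\,ds
=\Cov_\mu(\Phi,\Psi-P_t\Psi).
\end{equation}
The right-hand side tends to $\Cov_\mu(\Phi,\Psi)$ as $t\to\infty$. The matrix
$\Omega''-\Sigma^{-1}$ is diagonal and nonnegative. Hence, by (\ref{accr}) and
(\ref{grad}), the vector $z_t:=\Theta y_t$ satisfies
\begin{equation*}
\frac12\frac{d}{dt}\langle z_t,z_t\rangle
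\le-\frac29|z_t|_-^2+e^{\gamma a}L_\Phi|z_t|_- .
\end{equation*}
Integration and the Cauchy--Schwarz inequality give
$t^{-1}\int_0^t|z_s|_-\,ds\le\frac92e^{\gamma a}L_\Phi$. Since
$|\langle y_t,\nabla\Psi\rangle|\le e^{-\gamma b}L_\Psi|z_t|_-$, the lemma
follows by averaging (\ref{HSrep}) over $t$.
\end{proof}

For a path $\omega$ write
\begin{equation*}
\omega_a^-:=(\omega(a+u))_{u\le0},\qquad\omega_a^+:=(\omega(a+u))_{u\ge0}.
\end{equation*}
The next lemma allows us to change the length of the gap between the past and
the future. It is a quantitative instance of the Feldman--H\'ajek theorem.

\begin{lemma}\label{LCut}
For every $\eps\in(0,1/2)$ there exists $c_1\in(0,1/2)$ such that, for all
$a\in\mathbb{R}$, $\delta\in(0,1]$, $s\in[0,c_1\delta^5]$ and every measurable
set $\mathcal{W}$ of pairs of paths,
\begin{equation*}
\PP\bigl((X_a^-,X_{a+\delta}^+)\in\mathcal{W}\bigr)
\le2\,\PP\bigl((X_{a+s}^-,X_{a+\delta}^+)\in\mathcal{W}\bigr)^{1-\eps}.
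\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $a+s=0$. Put $g:=\delta-s\ge\delta/2$. Take smooth functions
$\chi_\pm$ with $|\chi_\pm^{(j)}|\le C\delta^{-j}$ for $j\le2$, such that
$\chi_-$ equals $1$ on $(-\infty,0]$ and $0$ on $[\delta/8,\infty)$, while
$\chi_+$ equals $0$ on $(-\infty,\delta/4]$ and $1$ on $[\delta/2,\infty)$. Set
\begin{equation*}
K_0(u,v):=\chi_-(u)\chi_+(v)\bigl(R(v-u+s)-R(v-u)\bigr)
\end{equation*}
and $K(u,v):=K_0(u,v)+K_0(v,u)$. Applying (\ref{Sob}) in each variable and then
(\ref{Rder}), we get
\begin{equation*}
\|K\|_{\HH\otimes\HH}\le C\sum_{i,j\le2}\|\partial_u^i\partial_v^jK_0\|_{L^2}
\le Cs\delta^{-5}.
\end{equation*}
Let $p:=1/\eps$ and choose $c_1$ so that this norm is at most $1/(2p)$. In a
suitable orthonormal basis $\{e_j\}$ of $\HH$ we have
$K=\sum\tau_je_j\otimes e_j$ and $X=\sum\zeta_je_j$, where
$\sum\tau_j^2\le(2p)^{-2}$ and the $\zeta_j$ are independent standard normal
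variables. Let $\widetilde\PP$ be the measure under which the $\zeta_j$ are
independent centered normal variables with variances $1+\tau_j$. Then
\begin{equation*}
\EE\Bigl(\frac{d\widetilde\PP}{d\PP}\Bigr)^p
=\prod_j\bigl((1+\tau_j)^{p-1}(1-(p-1)\tau_j)\bigr)^{-1/2}
\le\exp\Bigl\{\frac{p^2}2\sum_j\tau_j^2\Bigr\}\le2 ,
\end{equation*}
where we have used $\log(1+z)\ge z-z^2$ for $|z|\le1/2$.

Under $\widetilde\PP$ the process $X$ has covariance $R(v-u)+K(u,v)$. This
equals $R(v-u)$ if $u,v\le0$ or $u,v\ge g$, and it equals $R(v-u+s)$ if $u\le0$
and $v\ge g$. So the $\widetilde\PP$-law of $(X_0^-,X_g^+)$ is the $\PP$-law of
$(X_0^-,X_\delta^+)$. H\"older's inequality completes the proof.
\end{proof}

We use this lemma together with averaging along a Cameron--Martin direction, as
in the stratification method \cite{DLS}.

\begin{corollary}\label{CAv}
In the setting of Lemma \ref{LCut} let
\begin{equation*}
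\mathcal{S}:=\bigl\{(s,t)\in[0,\delta/2]\times[0,1]:
\bigl((X+tR)_{a+s}^-,(X+tR)_{a+\delta}^+\bigr)\in\mathcal{W}\bigr\}.
\end{equation*}
Then
\begin{equation*}
\PP\bigl((X_a^-,X_{a+\delta}^+)\in\mathcal{W}\bigr)
\le C\bigl(\delta^{-5}\,\EE\mes\mathcal{S}\bigr)^{1-\eps}.
\end{equation*}
\end{corollary}

\begin{proof}
Denote the left-hand side by $\pi_0$. Lemma~\ref{LCut} and (\ref{CM}), both
applied with $\eps/2$, give
$\pi_0^{1/(1-\eps)}\le C\,\PP((s,t)\in\mathcal{S})$ for $0\le s\le c_1\delta^5$
and $0\le t\le1$. It remains to integrate over $s$ and $t$.
\end{proof}

\begin{lemma}\label{LThin}
For every $n\ge1$, all $b>0$ and all $z\in(0,1]$,
\begin{equation*}
\PP\bigl(\mes\{u\in[-4,0]:|X(u)|\le b\}\ge z\bigr)\le C\bigl(bz^{-5/2}\bigr)^n .
\end{equation*}
\end{lemma}

\begin{proof}
Call $(u_1,\dots,u_n)$ separated if all mutual distances are at least
$d:=z/(4n)$. Given such points and $y\in\mathbb{R}^n$, a sum of disjoint smooth
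bumps provides a function $k$ with $k(u_i)=y_i$ and, by (\ref{Sob}),
$\|k\|\le Cd^{-3/2}|y|$. Since
\begin{equation*}
|y|^2=\sum y_ik(u_i)\le\|k\|\Bigl(\operatorname{Var}\sum y_iX(u_i)\Bigr)^{1/2},
\end{equation*}
all eigenvalues of the matrix $(R(u_i-u_j))$ are at least $cd^3$. Hence
$\PP(\max_i|X(u_i)|\le b)\le(Cbd^{-3/2})^n$. In a set of measure at least $z$
the separated $n$-tuples have measure at least $(z/2)^n$. The lemma now follows
from Markov's inequality.
\end{proof}

\subsection{Monotonicity and two elementary lemmas}

The first part of the next lemma is a standard property of stationary
processes. The second part is from \cite{MK}, and we include its short proof.

\begin{lemma}\label{LMon}
{\rm(a)} There is a non-increasing function $m:(0,\infty)\to(0,\infty)$ such that
\begin{equation*}
\PP(G\le e^{-T})=2q(T)=2\int_T^\infty m(v)\,dv,\qquad T\ge0 .
\end{equation*}
{\rm(b)} On $(0,1)$ the law of $S$ has a density $p_S$ such that $xp_S(x)$ is
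non-decreasing and $(1-x)p_S(x)$ is non-increasing.
\end{lemma}

\begin{proof}
(a) The process $X-X(0)R$ is independent of $X(0)$, and $R>0$. Hence
$\max_{[0,T]}X$ has no atom at zero, and
\begin{equation*}
\PP(G<e^{-T})=2\,\PP(X<0\text{ on }[0,T])=2q(T).
\end{equation*}
By ergodicity all components of the set $\{X<0\}$ are bounded. Let
$m(v)\le1/v$ be the intensity of the left ends of the components longer than
$v$. In a component of length $l$ the points $u$ with $X<0$ on $[u,u+T]$ form a
set of measure $(l-T)^+$. Campbell's formula gives $q(T)=\int_T^\infty m(v)dv$.
In particular $q$ is continuous, and $m>0$ because $q>0$.

(b) Almost surely $B$ has a unique maximum on every interval with rational ends
\cite[Lemma 2.6]{KP}. For $a,b>0$ the points $u$ at which $B(u)$ is the maximum
of $B$ over $[u-a,u+b]$ are therefore at distance at least $\min(a,b)$ from
each other. They form a stationary set, whose intensity we denote by $n(a,b)$.
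The function $n$ is non-increasing in both variables, and
$n(\lambda a,\lambda b)=n(a,b)/\lambda$ by self-similarity. By Campbell's
formula $\PP(S\in dx)=n(x,1-x)\,dx$ on $(0,1)$. It remains to note that
$xn(x,1-x)=n(1,(1-x)/x)$ and $(1-x)n(x,1-x)=n(x/(1-x),1)$.
\end{proof}

\begin{lemma}\label{LBand}
Let $\omega$ and $\omega'$ be continuous on a compact interval $J$, and let
each of them have a zero in $J$. If $\omega$ is $(\Lambda,h)$-regular on $J$
and $\omega'-\omega\ge d$ on $J$ for some $d\in(0,\Lambda]$, then
\begin{equation*}
\mes\{u\in J:\omega(u)<0<\omega'(u)\}\ge(d/\Lambda)^{1/h}.
\end{equation*}
\end{lemma}

\begin{proof}
Choose a zero $u$ of $\omega$ and a zero $u'$ of $\omega'$ at the least
possible distance. Strictly between them $\omega<0<\omega'$, and
$\omega(u)-\omega(u')\ge d$.
\end{proof}

\begin{lemma}\label{LTaub}
Let $\beta,c_*>0$ and let $\nu\ge0$ satisfy
\begin{equation*}
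\int_0^x\nu(y)\frac{dy}{y}=c_*x^\beta(1+O(x^\eta))\quad\text{as }x\downarrow0 .
\end{equation*}
Suppose that either $x^{-b}\nu(x)$ is monotone for some real $b$, or there is
$\kappa>0$ such that, for every $\eps>0$ and all small $x$,
\begin{equation}\label{Hold}
|\nu(xe^{-s})-\nu(x)|\le Cs^\kappa x^{\beta-\eps},\qquad0<s\le1/5 .
\end{equation}
Then $\nu(x)=c_*\beta x^\beta(1+O(x^{\eta'}))$ for some $\eta'>0$.
\end{lemma}

\begin{proof}
For $s=x^{\eta/2}$ both averages $s^{-1}\int_0^s\nu(xe^{\pm v})\,dv$ equal
$c_*\beta x^\beta(1+O(s))$. In the monotone case $\nu(x)$ lies between them up
to a factor $1+O(s)$. In the other case use (\ref{Hold}) with
$\eps=\kappa\eta/4$.
\end{proof}

\section{Probabilities of small values: Proof of Theorem \ref{TInt}}

Fix $\alpha:=\gamma/(2(1+C_0+\gamma))$ and, for large $T$, put
\begin{equation*}
\rho:=Te^{-H\alpha T/4},\qquad d:=\rho^{1/3}.
\end{equation*}
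We use two choices of a set $W$ and a function $k$:
\begin{itemize}
\item[(i)] $W=[-T,T+1]$ and $k=1$ on $W$;
\item[(ii)] $W=[-T,0]\cup[d,T+1]$, with $k=-1$ on the first interval and $k=1$
on the second.
\end{itemize}
By (\ref{Sob}), in both cases $k$ extends to an element of $\HH$ with
$\|k\|\le CT\rho^{-1/2}$. A measurable set of paths $D$ is called
\emph{admissible} if it contains $N[0,\alpha T]$ and if, for one of these
choices,
\begin{equation*}
\omega\in D\ \text{ and }\ (\omega'-\omega)k\le0\text{ on }W\cap[-T,\alpha T]
\quad\text{imply}\quad\omega'\in D .
\end{equation*}
For $t\in[0,1]$ we write $D_t:=D\cap N[\alpha T,T+t]$.

Barriers can be moved by a Cameron--Martin shift, a device familiar from
\cite{AD}. If $|s|\le\rho$, the density of the law of $X+sk$ is
$\exp\{s\|k\|\zeta-s^2\|k\|^2/2\}$ with a standard normal $\zeta$. It equals
$1+O(T^2\rho^{1/2})$ when $|\zeta|\le T$, and the event $\{|\zeta|>T\}$ has
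probability $O(e^{-T^2/4})$ under both laws. Therefore
\begin{equation}\label{shift}
\PP(X+sk\in E)=\PP(X\in E)\bigl(1+O(e^{-\eta T})\bigr)
\end{equation}
uniformly over $|s|\le\rho$ and over the sets $E$ with $\PP(X\in E)\ge q(T+1)$.
This applies to $E=D_t$, because $D_t\supset N[0,T+1]$.

\subsection{A ratio limit theorem}

\begin{lemma}\label{LRatio}
There exists $\theta_0\ge0$ such that, uniformly over admissible $D$ and
$t\in[0,1]$,
\begin{equation*}
\frac{\PP(X\in D_t)}{\PP(X\in D_0)}=e^{-\theta_0t}\bigl(1+O(e^{-\eta T})\bigr)
\quad\text{as }T\to\infty .
\end{equation*}
\end{lemma}

\begin{proof}
Let $D':=N[T,T+t]$ and
\begin{equation*}
\Phi(\omega):=\frac1\rho\int_0^\rho\I\{\omega+sk\in D\}\,ds,\qquad
\Psi(\omega):=\frac1\rho\int_0^\rho\I\{\omega+sk\in D'\}\,ds .
\end{equation*}
These functionals depend on the restrictions of $\omega$ to $[-T,\alpha T]$ and
to $[T,T+1]$. If $|\omega-\omega'|\le z$ on $[-T,\alpha T]$, then
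$\omega+sk\in D$ implies $\omega'+(s-z)k\in D$. Hence $L_\Phi\le1/\rho$.
Moreover,
\begin{equation*}
\I\{\omega+\rho k\in D\}\le\Phi(\omega)\le\I\{\omega\in D\}.
\end{equation*}
The same statements hold for $\Psi$ and $D'$.

Let $\PP_*$ and $\EE_*$ refer to conditioning on $X\in N[\alpha T,T]$. This
event contains $\{X+\rho k\in N[\alpha T,T]\}$. So (\ref{shift}) shows that
$\EE_*\Phi\Psi$, $\EE_*\Phi$ and $\EE_*\Psi$ equal, up to factors
$1+O(e^{-\eta T})$, the $\PP_*$-probabilities of $D\cap D'$, $D$ and $D'$.
By Slepian's inequality,
\begin{equation*}
\PP_*(X\in D)\ge\frac{q(T)}{q((1-\alpha)T)}\ge e^{-C_0\alpha T},\qquad
\PP_*(X\in D')\ge q(1).
\end{equation*}
By Lemma~\ref{LCov} the conditional covariance of $\Phi$ and $\Psi$ is at most
$5\rho^{-2}e^{-\gamma(1-\alpha)T}$ in absolute value. With our choice of
$\alpha$ this is $O(e^{-\gamma T/2})\EE_*\Phi\,\EE_*\Psi$. As a result,
\begin{equation}\label{ratio}
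\frac{\PP(X\in D_t)}{\PP(X\in D_0)}
=\frac{q((1-\alpha)T+t)}{q((1-\alpha)T)}\bigl(1+O(e^{-\eta T})\bigr).
\end{equation}

Now take $D=N[b,\alpha T]$ with $b\in[0,\alpha T]$. Then (\ref{ratio}) says that
the function $v\mapsto\log(q(v+t)/q(v))$ varies by $O(e^{-\eta T})$ on
$[(1-\alpha)T,T]$. Hence it converges exponentially fast as $v\to\infty$,
uniformly in $t\in[0,1]$. The limit is additive and non-increasing in $t$, so
it equals $-\theta_0t$. Substituting this into (\ref{ratio}) proves the lemma.
\end{proof}

Put $F_Z(T):=\PP(Z\le e^{-T})$. Theorem~\ref{TInt} will follow once we show that
$\theta_0=\theta$ and that, for each large $T$, there is an admissible $D$ with
\begin{equation}\label{goal}
F_Z(T+t)=C_Z\PP(X\in D_t)\bigl(1+O(e^{-\eta T})\bigr)
\quad\text{uniformly in }t\in[0,1].
\end{equation}
Indeed, by Lemma~\ref{LRatio} the function $\log F_Z(T)+\theta_0T$ then varies
by $O(e^{-\eta T})$ on $[T,T+1]$. So it tends to a finite limit exponentially
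fast.

\subsection{The last zero}

By Lemma~\ref{LMon}, relation (\ref{goal}) holds for $Z=G$ with
$D=N[0,\alpha T]$ and $C_G=2$. Thus $q(T)\sim ce^{-\theta_0T}$. For all
$\beta,\eps\in(0,1)$ and large $T$,
\begin{equation*}
cq(T)\le\PP\Bigl(\max_{[0,e^T]}B\le1\Bigr)
\le\PP\bigl(X\le e^{-H\beta T}\text{ on }[\beta T,T]\bigr)
\le Cq((1-\beta)T)^{1-\eps}.
\end{equation*}
The first inequality is Slepian's, and the last one follows from (\ref{Sob})
and (\ref{CM}). Comparison with (\ref{Molchan}) gives $\theta_0=\theta$.

\subsection{The occupation time}

By stationarity $F_A(T+t)$ is the probability that
\begin{equation}\label{occ}
\int_{-\infty}^{T+t}e^u\,\I\{X(u)>0\}\,du\le1 .
\end{equation}
The set
\begin{equation*}
D:=\Bigl\{\omega:\int_{-T}^{\alpha T}e^u\,\I\{\omega(u)>0\}\,du\le1-e^{-T}\Bigr\}
\end{equation*}
is admissible for the choice (i), and $X\in D_t$ implies (\ref{occ}).

Conversely, suppose that (\ref{occ}) holds and that $X$ is $(T,H/2)$-regular on
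$[-1,T+1]$. We claim that $X-\rho k\in D_t$. Put
$l:=e^{-\alpha T/2}=(\rho/T)^{2/H}$. If $X(u)>\rho$ for some
$u\in[\alpha T,T+t]$, then $X>0$ on $[u-l,u]$. This contradicts (\ref{occ}),
because $le^{\alpha T-1}>1$. Thus $X-\rho k\in N[\alpha T,T+t]$.

If $X\le\rho$ on $[-1,\alpha T]$, then clearly $X-\rho k\in D$. Otherwise both
$X-\rho$ and $X$ have zeros in $[-1,\alpha T]$, since by (\ref{occ}) $X$ cannot
be positive on the whole of $[0,1]$. Lemma~\ref{LBand} then gives
\begin{equation*}
\int_{-T}^{\alpha T}e^u\,\I\{X(u)>\rho\}\,du\le1-l/e\le1-e^{-T}.
\end{equation*}
The claim is proved. In view of (\ref{Fern}),
\begin{equation*}
\PP(X\in D_t)\le F_A(T+t)\le\PP(X-\rho k\in D_t)+Ce^{-cT^2},
\end{equation*}
and (\ref{shift}) yields (\ref{goal}) with $C_A=1$.

\subsection{The location of the maximum}

Here $F_S(T+t)$ is the probability that the maximum of $B$ over $[0,e^{T+t}]$
is attained in $[0,1]$. The set
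\begin{equation*}
D:=\Bigl\{\omega:\max_{d\le u\le\alpha T}e^{Hu}\omega(u)
\le\max_{-T\le u\le0}e^{Hu}\max(\omega(u),0)\Bigr\}
\end{equation*}
is admissible for the choice (ii). If $X\in D_t$, the maximum is attained in
$[0,e^d]$. By Lemma~\ref{LMon}(b) we have $\PP(S\le x)\ge x(1-x)p_S(x)$, so
$\log F_S$ is Lipschitz with constant $2$ on $[\log2,\infty)$. Therefore
\begin{equation*}
\PP(X\in D_t)\le F_S(T+t-d)\le e^{2d}F_S(T+t).
\end{equation*}

Conversely, outside an event of probability $Ce^{-cT^2}$ we have $B\le T$ on
$[0,1]$ and $B\le Te^{-HT}\le\rho$ on $[0,e^{-T}]$. Suppose in addition that the
maximum is attained in $[0,1]$. Then $X\le Te^{-H\alpha T}\le\rho$ on
$[\alpha T,T+t]$, and for $u\in[d,\alpha T]$
\begin{equation*}
e^{Hu}(X(u)-\rho)\le\max_{[0,1]}B-\rho\le\max_{[e^{-T},1]}\max(B,0).
\end{equation*}
Thus $X-\rho k\in D_t$, and (\ref{shift}) gives (\ref{goal}) with $C_S=1$. This
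completes the proof of Theorem~\ref{TInt}.

\section{Density of the occupation time: Proof of Theorem \ref{TA}}

\subsection{Estimates for local probabilities}

We begin with paths that are negative on a prescribed short interval. Let
$\delta\in(0,1]$ and $a\in[-4,-\delta]$, and put
\begin{equation*}
U:=\int_{-\infty}^ae^u\,\I\{X(u)>0\}\,du .
\end{equation*}
Let $J$ be an interval of length $\ell>0$ and let $y\ge\ell$. Set
$\Delta_y:=(y,2y]$ if $y>\ell$, and $\Delta_\ell:=[0,2\ell]$. Consider the event
\begin{equation*}
E:=\{X<0\text{ on }[a-\delta,a+\delta],\ A\in J,\ U\in\Delta_y\}.
\end{equation*}
For $\Lambda\ge1$ and $h\in(0,H)$ let $E'$ be the event that $X$ is
$(\Lambda,h)$-regular on $[a+\delta,0]$ and has a zero there.

\begin{lemma}\label{LGap}
For every $\eps\in(0,1/2)$ there is a constant $C$, depending only on $\eps$,
$h$ and $H$, such that for all $b>0$
\begin{align}
\PP(E,\ |X(0)|\le b)&\le C\bigl(\delta^{-5}\ell\,y^{-H}b\bigr)^{1-\eps},\label{gap1}\\
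\PP(E\cap E')&\le C\bigl(\delta^{-5}\ell\,y^{h-H}\Lambda\bigr)^{1-\eps}.\label{gap2}
\end{align}
\end{lemma}

\begin{proof}
For a path $\omega$ and $s\in[0,\delta/2]$ put
\begin{equation*}
U_s(\omega):=e^aY_\omega(a+s),\qquad
V(\omega):=\int_{a+\delta}^0e^u\,\I\{\omega(u)>0\}\,du ,
\end{equation*}
and consider the conditions
\begin{equation*}
\omega<0\text{ on }[a+s-\delta,a+s],\qquad U_s(\omega)\in\Delta_y,\qquad
U_s(\omega)+V(\omega)\in J .
\end{equation*}
To these we add the condition $|\omega(0)|\le b$ in the case of (\ref{gap1}),
and the conditions defining $E'$ in the case of (\ref{gap2}). Together they
state that $(\omega_{a+s}^-,\omega_{a+\delta}^+)\in\mathcal{W}$ for a set
$\mathcal{W}$ which does not depend on $s$. On the event to be estimated they
hold with $\omega=X$ and $s=0$. By Corollary~\ref{CAv} it suffices to bound
$\EE\mes\mathcal{S}$.

First, if $(s,t)\in\mathcal{S}$, then, since $R>0$,
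\begin{equation*}
Y(a)\le e^sY(a+s)\le e^sY_{X+tR}(a+s)\le2e^5y .
\end{equation*}
By Theorem~\ref{TInt}, $\PP(\mathcal{S}\ne\emptyset)\le Cy^{\theta}$.

Second, fix $t$ and let $(s,t),(s',t)\in\mathcal{S}$ with $s<s'$. The path
$\omega=X+tR$ is negative on $[a+s,a+s']$, so
$U_s(\omega)=e^{s'-s}U_{s'}(\omega)$. If $y>\ell$, this gives
\begin{equation*}
y(s'-s)\le U_s(\omega)-U_{s'}(\omega)\le\ell .
\end{equation*}
Hence every section of $\mathcal{S}$ with fixed $t$ has measure at most
$\ell/y$. For $y=\ell$ this bound is trivial.

Third, consider the projection of $\mathcal{S}$ on the $t$-axis. In the case of
(\ref{gap1}) its measure is at most $2b$. In the case of (\ref{gap2}) let
$t<t'$ belong to it. Both $V(X+tR)$ and $V(X+t'R)$ lie in the interval
$J-\Delta_y$, whose length is at most $3y$. Lemma~\ref{LBand} gives
\begin{equation*}
e^{-4}\Bigl(\frac{t'-t}{\Lambda}\min_{[-4,0]}R\Bigr)^{1/h}\le3y ,
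\end{equation*}
so the projection has measure at most $C\Lambda y^h$. Multiplying the three
bounds and recalling that $\theta-1=-H$, we obtain the lemma.
\end{proof}

Now we remove the assumption on the short interval. Let
\begin{equation*}
Q(r,x):=\PP\bigl(A\in[x,xe^r],\ X\text{ has a zero in }[-3r,3r]\bigr).
\end{equation*}

\begin{lemma}\label{LKey}
There exists $\kappa>0$ such that, for every $\eps>0$,
\begin{equation*}
Q(r,x)\le Cr^{1+\kappa}x^{\theta-\eps},\qquad0<r\le1/10,\quad0<x\le2/3 .
\end{equation*}
\end{lemma}

\begin{proof}
Fix $\eps\in(0,H/2)$ and put
\begin{gather*}
\sigma:=rx,\qquad\ell:=2\sigma,\qquad J:=[x,x+\ell]\supset[x,xe^r],\\
h:=H-\eps,\qquad\Lambda:=\log(1/\sigma),\qquad\delta:=\sigma^\eps,\qquad
b_0:=\Lambda(2\delta)^h .
\end{gather*}
We may assume that $\sigma$ is smaller than any given constant depending on
$\eps$. In this proof $z\lesssim z'$ means $z\le C\sigma^{-C_1\eps}z'$, where
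$C_1$ is an absolute constant. Events of probability $O(\sigma^2)$ may be
discarded, since $\sigma^2\le r^{1+H}x^\theta$. By (\ref{Fern}) and
Lemma~\ref{LThin} we may thus assume that $X$ is $(\Lambda,h)$-regular on
$[-5,1]$ and that
\begin{equation}\label{thin}
\mes\{u\in[-4,0]:|X(u)|\le b_0\}<1/20 .
\end{equation}

On the event defining $Q(r,x)$ we then have $|X(0)|\le b:=\Lambda(3r)^h$ and
$A\le3/4$. The set $\{u\in[-3,-1/8]:X(u)\le0\}$ has measure at least
$1/4-e^{-3}-1/8>1/20$. By (\ref{thin}) it contains a point at which $X<-b_0$.
By regularity, $X<0$ on $[a-\delta,a+\delta]$ for some
$a\in\delta\mathbb{Z}\cap[-4,-\delta]$.

We apply Lemma~\ref{LGap} and sum over these $a$ and over $y=2^j\ell\le1$,
$j\ge0$. The number of terms is $O(\Lambda/\delta)\lesssim1$. We distinguish two
cases.

\emph{Case 1: $U\ge x/200$.} Only the values $y\ge x/400$ occur. By
(\ref{gap1}) the contribution of this case is
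$\lesssim\sigma x^{-H}r^H=r^{1+H}x^\theta$.

\emph{Case 2: $U<x/200$.} Since $A\ge x$, the process is positive somewhere in
$[a+\delta,0]$. As $X(a+\delta)<0$, the event $E'$ occurs. By (\ref{gap2}) the
contribution of this case is $\lesssim\sigma=rx^{\theta+H}$.

Altogether,
\begin{equation}\label{Q1}
Q(r,x)\lesssim rx^\theta(r^H+x^H).
\end{equation}

This bound is too weak when $r$ is much smaller than $x$. Assume therefore that
$x\ge\sigma^{\eps H/10}$, and let us treat Case 2 differently. Now
$\delta\le x/8$ and $b_0x^{-5/2}\le C\Lambda\sigma^{\eps H/4}$. By
Lemma~\ref{LThin} we may assume that the measure in (\ref{thin}) is less than
$x/2$. In Case 2 the set $\{u\in[-4,-x/4]:X(u)>0\}$ has measure at least
$x-x/200-x/4>x/2$, so it contains a point at which $X>b_0$. Hence $X>0$ on
$[a'-\delta,a'+\delta]$ for some $a'\in\delta\mathbb{Z}\cap[-4,-\delta]$.
Moreover,
\begin{equation*}
\int_{-\infty}^{a'}e^u\,\I\{X(u)<0\}\,du\ge e^{-4}-U\ge1/100 .
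\end{equation*}
We apply (\ref{gap1}) to the process $-X$, the point $a'$ and the interval
$1-J$. Only the values $y\ge1/200$ occur, so Case 2 contributes
$\lesssim\sigma r^H$. Thus
\begin{equation}\label{Q2}
Q(r,x)\lesssim r^{1+H}x^\theta\quad\text{if }x\ge\sigma^{\eps H/10}.
\end{equation}

Fix $\eps_0\in(0,H/2)$ with $C_1\eps_0\le H/4$ and put $c_0:=\eps_0H/10$. If
$x\ge\sigma^{c_0}$, then $r^2\le\sigma$, and (\ref{Q2}) with $\eps=\eps_0$
gives $Q(r,x)\le Cr^{1+H/2}x^\theta$. If $x<\sigma^{c_0}$, then $x\le r^{c_0}$,
and (\ref{Q1}) gives
\begin{equation*}
Q(r,x)\le C(rx)^{-C_1\eps}r^{1+c_0H}x^\theta
\end{equation*}
with $\eps$ as small as we please. The lemma follows with $\kappa=c_0H/2$.
\end{proof}

\subsection{The density as a crossing rate}

For $x\in(0,1)$ let $\nu(x)$ be the intensity of the stationary set
\begin{equation*}
\Pi_x:=\{u:X(u)<0,\ Y(u)=x\}.
\end{equation*}
We need a formula of Rice type; compare \cite{BL} for the Markov case. The
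process $Y$ is Lipschitz and $Y'=\I\{X>0\}-Y$ almost everywhere. In particular
$Y'=-Y$ on each component of $\{X<0\}$, so each component contains at most one
point of $\Pi_x$. Let $g\ge0$ be continuous on $[0,1]$. A change of variables
on each component gives
\begin{equation*}
\int_0^1g(x)\nu(x)\,dx=\EE\int_0^1g(Y(u))Y(u)\I\{X(u)<0\}\,du
=\EE[g(A)A;\,X(0)<0].
\end{equation*}
By stationarity we also have
\begin{equation*}
0=\EE\int_0^1g(Y(u))Y'(u)\,du=\EE\bigl[g(A)(\I\{X(0)>0\}-A)\bigr].
\end{equation*}
This is the sampling identity $\PP(B(1)>0\,|\,A)=A$, known from \cite{PPPY}.
The two displays give
\begin{equation*}
\int_0^1g(x)\nu(x)\,dx=\EE[g(A)A(1-A)].
\end{equation*}
By Theorem~\ref{TInt} and symmetry, $A$ has no atoms at $0$ and $1$. Hence $A$
has the density
\begin{equation}\label{Rice}
p_A(x)=\frac{\nu(x)}{x(1-x)} .
\end{equation}

Let $x\le2/3$ and $s\le1/5$. Denote by $\nu_s(x)$ the intensity of those points
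of $\Pi_x$ whose distance to the zero set of $X$ is at most $s$. The points for
which this distance lies in $(r,2r]$ are more than $2r$ apart. If one of them
belongs to $[0,r]$, then $A=Y(0)\in[x,xe^r]$ and $X$ has a zero in $[-3r,3r]$.
So their intensity is at most $Q(r,x)/r$. Summing over $r=2^{-j}s$, $j\ge1$,
and using Lemma~\ref{LKey}, we obtain
\begin{equation*}
\nu_s(x)\le Cs^\kappa x^{\theta-\eps}.
\end{equation*}
The remaining points of $\Pi_x$ are more than $2s$ apart, so $\nu(x)<\infty$.

If $u\in\Pi_x$ is farther than $s$ from the zero set, then
$u+s\in\Pi_{xe^{-s}}$. Likewise, if $u\in\Pi_{xe^{-s}}$ is farther than $s$
from the zero set, then $u-s\in\Pi_x$. Consequently,
\begin{equation}\label{nuH}
|\nu(xe^{-s})-\nu(x)|\le\nu_s(x)+\nu_s(xe^{-s})\le Cs^\kappa x^{\theta-\eps}.
\end{equation}
Thus $\nu$ is continuous on $(0,2/3]$.

It is also positive there. Indeed, $\HH$ contains all smooth functions with
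compact support. So, with positive probability, $X>0$ on $[-3,-1/8]$ and $X<0$
on $[0,\log(1/x)]$. On this event $Y(0)>2/3$, and $\Pi_x$ meets the latter
interval.

Finally, by (\ref{Rice}) and Theorem~\ref{TInt},
\begin{equation*}
\int_0^x\nu(y)\frac{dy}y=\EE[1-A;\,A\le x]=c_Ax^\theta(1+O(x^\eta)).
\end{equation*}
In view of (\ref{nuH}), Lemma~\ref{LTaub} gives
$\nu(x)=c_A\theta x^\theta(1+O(x^\eta))$. Therefore the function
$w_A(x):=\nu(x)(x(1-x))^{-\theta}$, extended by $w_A(0):=c_A\theta$, has the
required properties on $[0,2/3]$. Since $A$ and $1-A$ have the same law, the
relation $w_A(x)=w_A(1-x)$ holds on $[1/3,2/3]$ and extends $w_A$ to $[0,1]$.
This proves Theorem~\ref{TA}.

\section{The two other laws: Proof of Theorem \ref{TGS}}

\subsection{The location of the maximum}

By time reversal $S$ and $1-S$ have the same law. By Theorem~\ref{TInt} there
are no atoms at $0$ and $1$. Lemma~\ref{LMon}(b) gives
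\begin{equation*}
\frac xy\,p_S(x)\le p_S(y)\le\frac{1-x}{1-y}\,p_S(x),\qquad0<x<y<1 ,
\end{equation*}
so $p_S$ is continuous and positive on $(0,1)$. It remains to apply
Theorem~\ref{TInt} and Lemma~\ref{LTaub} to the monotone function $xp_S(x)$.

\subsection{The last zero}

By Lemma~\ref{LMon}(a), $G$ has the positive density
$p_G(x)=2m(\log(1/x))/x$. Its behavior at zero follows from Theorem~\ref{TInt}
and Lemma~\ref{LTaub}, since $xp_G(x)$ is monotone.

Next we consider the other endpoint. The process
$\widetilde X(u):=X(u)/R(u)-X(0)$ is independent of $X(0)$. Its range over
$[0,T]$ is an interval containing $0$, whose length we denote by $L_T$. The
process $X$ has a zero in $[0,T]$ if and only if $-X(0)$ belongs to this
interval. Hence
\begin{equation*}
1-2q(T)=(2\pi)^{-1/2}\,\EE L_T+O(\EE L_T^3).
\end{equation*}
For $0\le u\le T\le1$ we have
\begin{equation*}
|\widetilde X(u)-(B(e^u)-B(1))|\le CT^{\min(1,2H)}\max_{[1,e]}|B| .
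\end{equation*}
By self-similarity and stationarity of increments we conclude that, as
$T\downarrow0$,
\begin{equation*}
2\int_0^Tm(v)\,dv=1-2q(T)
=\sqrt{2/\pi}\;T^H\bigl(1+O(T^{\gamma_0})\bigr)\,\EE\max_{[0,1]}B .
\end{equation*}
Lemma~\ref{LTaub}, applied to $2vm(v)$ with $\beta=H$ and $b=1$, gives the
stated behavior of $w_G$ at $1$.

It remains to show that $m$ is continuous. Fix $T>0$, put
$\delta:=\min(1,T/2)$ and $a:=-\delta$, and let $r<\delta$. By monotonicity of
$m$,
\begin{equation}\label{jump}
r\bigl(m(T-)-m(T+)\bigr)\le q(T-r)-2q(T)+q(T+r).
\end{equation}
The right-hand side is the probability that $X$ is negative on $[-T,-r]$ and
has zeros in both $[-T-r,-T]$ and $[-r,0]$. On this event the time elapsed at
$a$ since the last zero lies in $[T-\delta,T-\delta+r]$. By (\ref{Fern}) we may
also assume that $|X(0)|\le r^{H/2}$, at the cost of $O(r^2)$.

Apply Corollary~\ref{CAv} to these two conditions. Since $T-\delta\ge\delta$,
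the path $X+tR$ has no zero between $a+s$ and $a+s'$ whenever
$(s,t),(s',t)\in\mathcal{S}$, and so $|s-s'|\le r$. Hence
$\mes\mathcal{S}\le2r^{1+H/2}$. Taking $\eps$ small, we see that the right-hand
side of (\ref{jump}) is $o(r)$. Thus $m$ has no jumps, and Theorem~\ref{TGS}
follows.

\section{Discussion and concluding remarks}

Theorems \ref{TA} and \ref{TGS} show that the three functions $\mathcal{F}$ in
(\ref{pred}) are continuous on $[0,1]$ for every $H\in(0,1)$. They do not
justify the expansion of these functions in powers of $H-1/2$ computed in
\cite{SDW,SW}. Nor do they give the values of $w_A(0)$, $w_G(0)$, $w_S(0)$ or
the best exponent $\eta$.

We mention two consequences of Theorem~\ref{TA}. By the sampling identity, the
conditional density of $A$ given $B(1)>0$ is
\begin{equation*}
2xp_A(x)=2w_A(x)\,x^{1-H}(1-x)^{-H}.
\end{equation*}
Further, let $t_1,t_2,\dots$ be uniformly distributed on $[0,1]$ and
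independent of each other and of $B$. Then, as $n\to\infty$,
\begin{equation*}
\PP\bigl(B(t_1)>0,\dots,B(t_n)>0\bigr)=\EE A^n\sim w_A(0)\,\Gamma(1-H)\,n^{H-1}.
\end{equation*}
For $H=1/2$ this is the classical asymptotics $(\pi n)^{-1/2}$ for a symmetric
continuous random walk to stay positive.

Finally, let us explain the role of Lemma~\ref{LCut}. The crossing argument
needs a bound on $Q(r,x)$ with a power of $r$ larger than one. A shift in the
space variable moves the zeros of a rough path irregularly, and through
Lemma~\ref{LBand} it yields only a factor $r^{h}$ with $h<H$. Together with the
factor $r^h$ coming from $X(0)$, this is insufficient for $H\le1/2$. Stretching
an interval of constant sign changes the occupation time smoothly, whatever the
value of $H$. This supplies the full factor $\ell$ in Lemma~\ref{LGap}.

\end{document}
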